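\documentclass[runningheads]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools,stmaryrd,enumerate}

\newcommand{\NC}{\mathsf{NC}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\Ptime}{\mathsf{P}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\LogCFL}{\mathsf{LogCFL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\enc}[1]{\llbracket #1\rrbracket}
\newcommand{\psum}{\mathrm{sum}}
\newcommand{\rV}{\mathsf{V}}
\newcommand{\rC}{\mathsf{C}}
\newcommand{\rM}{\mathsf{M}}
\newcommand{\rB}{\mathsf{B}}

\begin{document}

\title{Word problems for HNN-extensions:\\ from NC to PSPACE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study how the complexity of the word problem for an HNN-extension of a hyperbolic group depends on the associated subgroups. If they are virtually cyclic, the problem is in $\NC$, which improves Lohrey's polynomial time bound. If the base group is free and they have rank at most two, it is in $\Ptime$. For quasiconvex associated subgroups it is always in $\PSPACE$, and it can be $\PSPACE$-complete as soon as these rank bounds are exceeded: for a hyperbolic base group with one stable letter and rank two, and for a free base group with two stable letters and rank three. There is also an HNN-extension of a free group with one stable letter and equal associated subgroups of finite index whose word problem is $\PSPACE$-complete. The results extend to graphs of groups.
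\end{abstract}

\keywords{word problems \and HNN-extensions \and hyperbolic groups \and parallel complexity \and PSPACE-completeness}

\section{Introduction}

The word problem of a finitely generated group, introduced by Dehn in 1911 \cite{Dehn}, asks whether a given word over the generators represents the identity. It is undecidable in general, but for many natural groups it has fast parallel algorithms. For hyperbolic groups, Cai \cite{Cai} placed it in $\NC^2$, and Lohrey \cite{Loh05} later obtained the bound $\LogCFL$.

Much less is known about the effect of an {\em HNN-extension}
\[
G=\langle H,t \mid t^{-1}at=\varphi(a)\ (a\in A)\rangle ,
\]
where $\varphi\colon A\to B$ is an isomorphism between subgroups of the base group $H$. If $H$ is hyperbolic and the {\em associated subgroups} $A$ and $B$ are quasiconvex, Britton reduction \cite{Britton} solves the word problem, but it may produce exponentially long words. Better algorithms are known in the following cases.
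\begin{itemize}
\item Wei{\ss} \cite{Weiss} gave a logspace algorithm for graphs of infinite cyclic groups.
\item Lohrey \cite{Loh21} gave polynomial time algorithms for hyperbolic $H$ when $A=H$ and, as his main result, when $A$ and $B$ are cyclic.
\item Shen and Ushakov \cite{ShUs} gave a polynomial time algorithm when $H$ is free, $A=B$ has finite index, and $\varphi$ restricts to an automorphism of a normal subgroup of finite index in $H$.
\end{itemize}
Lohrey asked whether the cyclic case is in $\NC$. He also asked for the complexity of the quasiconvex case, where a polynomial time algorithm was not known even for free $H$. We answer both questions. Throughout, finitely many stable letters are allowed.

For virtually cyclic associated subgroups we show that the word problem is in $\AC^2\subseteq\NC^3$ (Theorem~\ref{thm-nc}). For free quasiconvex associated subgroups we give an algorithm that is polynomial in the input length and in the ranks of the stabilizers of segments of the Bass--Serre tree (Theorem~\ref{thm-rank}). This yields polynomial time for subgroups of rank two in a free group (Corollary~\ref{coro-two}). For arbitrary quasiconvex associated subgroups the word problem is in $\PSPACE$ (Theorem~\ref{thm-upper}), and this bound is attained in very restricted situations (Theorem~\ref{thm-hard}). For quasiconvex associated subgroups with at most $k$ generators we obtain the following table. An entry ``$\PSPACE$-complete'' means that the problem is always in $\PSPACE$ and is complete for some fixed group.
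\begin{center}
\begin{tabular}{c|c|c}
 & \ free base group\ \ & \ hyperbolic base group\ \ \\ \hline
$k=1$ & in $\NC$ & in $\NC$\\
$k=2$ & in $\Ptime$ & $\PSPACE$-complete\\
\ $k\ge3$\ \ & \ $\PSPACE$-complete\ \ & $\PSPACE$-complete
\end{tabular}
\end{center}
Thus the rank thresholds for polynomial time are exact unless $\Ptime=\PSPACE$. One qualification is needed. Over a free base group our example of rank three has two stable letters, and with a single stable letter we prove hardness only from rank five on.

The proofs use several earlier ideas. The parallel algorithm combines divide and conquer, as in \cite{Cai}, with the rational exponents of \cite{Weiss} and with the combination theorem of Dahmani \cite{Dahmani} and Osin \cite{OsinHNN}. Britton reduction on compressed words is taken from \cite{Loh21}. For the lower bound we modify the recursion that defines the Basilica group of Grigorchuk and \.Zuk \cite{GrZu} so that it runs a vector machine in the style of Pratt and Stockmeyer \cite{PrSt}. We then make the recursion injective by a perturbation in the spirit of Rips \cite{Rips}. Computations have been simulated in self-similar groups by Bartholdi and Mitrofanov \cite{BaMi} and by W\"achter and Wei{\ss} \cite{WaWe}, and in virtual endomorphisms of free groups by Carvalho \cite{Car}. Those results concern other groups or other decision problems.

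\section{Groups}

All groups in our decision problems are fixed, and constants may depend on them. Circuit families are logspace-uniform, and we also use $\AC^k$ for functions. Recall that $\mathsf L\subseteq\LogCFL\subseteq\AC^1$, that $\AC^k\subseteq\NC^{k+1}\subseteq\mathsf{DSPACE}(\log^{k+1}n)$, and that shortest paths in graphs can be computed in $\AC^1$. The class $\LogCFL$ consists of the languages accepted in polynomial time by nondeterministic logspace machines with an additional pushdown \cite{Sud}.

\paragraph{\bf HNN-extensions.}
Let $H$ have the finite symmetric generating set $\Sigma$, and let
\begin{equation}\label{eq-hnn}
G=\langle H,t_1,\dots,t_r\mid t_i^{-1}at_i=\varphi_i(a)\ (a\in A_i,\ 1\le i\le r)\rangle
\end{equation}
with injective homomorphisms $\varphi_i\colon A_i\to H$. Put $T=\{t_1^{\pm1},\dots,t_r^{\pm1}\}$. Every $t\in T$ has an associated subgroup $A_t$ and an isomorphism $\varphi_t\colon A_t\to A_{t^{-1}}$ with $t^{-1}at=\varphi_t(a)$. The {\em syllables} of a word over $\Sigma\cup T$ are the factors from $\Sigma^*$ into which the letters from $T$ divide it. A {\em pin} is a factor $t^{-1}ut$ with $t\in T$ such that $u\in\Sigma^*$ represents an element of $A_t$. A {\em Britton step} replaces the pin by a word for $\varphi_t(u)$. By Britton's lemma \cite{Britton}, $H$ embeds in $G$, and a word that contains a letter from $T$ but no pin does not represent an element of $H$.

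The vertices of the {\em Bass--Serre tree} $\mathcal T$ are the cosets $gH$, and $gH$ is adjacent to $gtH$ for $g\in G$ and $t\in T$ \cite{Serre}. For adjacent vertices $v,v'$ there is exactly one $t\in T$ for which $C=\{x\in v\mid xt\in v'\}$ is nonempty. This set is a left coset of $A_t$, and its stabilizer is the stabilizer of the edge.

\paragraph{\bf Hyperbolic groups.}
See \cite{BrHa} for background. Let $H$ be hyperbolic. A subgroup $A$ is {\em quasiconvex} if all geodesics between elements of $A$ stay within some fixed distance $\kappa$ of $A$. Equivalently, $A$ is finitely generated and quasi-isometrically embedded. Let $p\colon H\to A$ be a closest point projection. We use the following standard consequences of thin quadrilaterals and the stability of quasigeodesics. The map $p$ is coarsely Lipschitz, and for fixed quasigeodesic constants there are $R$ and $R'$ such that:
\begin{enumerate}[(Q1)]
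\item If a quasigeodesic avoids the $R$-neighbourhood of $A$, then the projections of its endpoints have distance at most $R'$.
\item If both endpoints of a quasigeodesic lie in the $R$-neighbourhood of $A$, then it stays in the $R'$-neighbourhood of $A$.
\end{enumerate}
The next lemma is also well known.

\begin{lemma}\label{lem-trans}
Let $A\le H$ be quasiconvex and $\varphi\colon A\to H$ a homomorphism. There is a deterministic finite transducer that accepts a geodesic word $u$ if and only if $u$ represents an element of $A$, and in that case outputs a word for $\varphi(u)$.
\end{lemma}

\begin{proof}
The states are the cosets $q=Ag$ with $|g|\le\kappa$. Fix representatives $g_q$ with $g_A=1$. The initial and final state is $A$. On reading $x\in\Sigma$ in state $q$, reject if $qx$ is not a state. Otherwise move to $qx$ and output a fixed word for $\varphi(g_qxg_{qx}^{-1})$. By quasiconvexity, no geodesic for an element of $A$ is rejected. \qed
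\end{proof}

\paragraph{\bf Compressed words.}
A {\em straight-line program} (SLP) is a context-free grammar that generates a single word. Its size is the total length of its right-hand sides. On words given by SLPs one can, in polynomial time, extract factors, find an occurrence of one word in another, and run a fixed deterministic transducer \cite[Chapter~3]{Loh14}. We also need two results on the size of SLPs.

\begin{theorem}[\cite{HLS}]\label{thm-hls}
Let $H$ be hyperbolic. From an SLP for $u\in\Sigma^*$ one can compute in polynomial time an SLP for the shortlex least word that equals $u$ in $H$.
\end{theorem}

\begin{lemma}\label{lem-recomp}
From an SLP for $u$ one can compute in polynomial time an SLP for $u$ whose size is polynomial in the size $s$ of a smallest SLP for $u$.
\end{lemma}

\begin{proof}
Write $u=u_1\cdots u_z$, where $u_i$ is the longest nonempty prefix of the remaining suffix that occurs in $u_1\cdots u_{i-1}$, or a single letter if there is none. Then $z=O(s)$ by \cite{Rytter}. Binary search and compressed pattern matching yield each $u_i$, with an earlier occurrence, in polynomial time. This describes $u$ by $O(z)$ concatenations and factor extractions. Hagenah's algorithm \cite[Theorem~3.14]{Loh14} turns the description into an SLP of size polynomial in $z$. \qed
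\end{proof}

\section{Geodesics in relatively hyperbolic groups}

Let $K$ be a finitely generated group that is hyperbolic relative to a finitely generated subgroup $P$, in the sense of \cite{Osin}. Fix a sufficiently large finite symmetric generating set $X\not\ni1$ of $K$ such that $X\cap P$ generates $P$. Let $d_X$ be the word metric, and let $\hat d\le d_X$ be the metric of the Cayley graph over the alphabet $X\sqcup P$. In this section, paths and geodesics lie in the latter graph. We use two facts.
\begin{enumerate}[(R1)]
\item There is $\nu\in\mathbb N$ such that every vertex on a side of a geodesic triangle has $d_X$-distance at most $\nu$ from a vertex on one of the other two sides \cite[Theorem~3.26]{Osin}.
\item For every $\ell$ there is a finite set $\Omega_\ell\subseteq P$ with the following property. If a path of length at most $\ell$ joins $g,h\in P$, and none of its $P$-labelled edges lies in $P$, then $g^{-1}h\in\Omega_\ell$. This is \cite[Lemma~2.27]{Osin}, because the edge from $h$ to $g$ is an isolated component of the resulting cycle.
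\end{enumerate}
A {\em relative word} is a word over $X\sqcup P$ in which every $P$-letter is stored as a word over $X\cap P$. Its {\em width} is the largest length of a stored word, and at least $1$. We call a relative word {\em short} if its number of letters is bounded by a constant.

Farb \cite{Farb} solved the word problem of $K$ sequentially, given that of $P$. The following is a parallel version.

\begin{theorem}\label{thm-rel}
Suppose that the word problem of $P$ is in $\AC^k$ with $k\ge1$. Then, from a word over $X$, one can compute in $\AC^{k+1}$ a geodesic relative word for the same element. In particular, the word problem of $K$ is in $\AC^{k+1}$.
\end{theorem}

\begin{proof}
{\em Step 1: short words.} For every fixed $\ell$, the following tasks are in $\AC^k$ for relative words $y$ with at most $\ell$ letters:
\begin{enumerate}[(a)]
\item decide whether $y=1$ in $K$;
\item decide whether $y$ represents an element of $P$, and if so compute a word over $X\cap P$ for it, of length linear in the width of $y$.
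\end{enumerate}
We use induction on the number $m$ of $P$-letters, for all $\ell$ at once. For $m=0$, task (a) is a finite table. For $m>0$, permute $y$ cyclically to $py'$ with a $P$-letter $p$. Apply (b) to $y'$ and then use the word problem of $P$. This solves (a).

For (b), suppose that $y$ represents an element of $P$, and consider the path from $1$ labelled by $y$. Its $P$-labelled edges that lie in $P$ give a factorization $y=y_0p_1y_1\cdots p_jy_j$. By (R2), each $y_i$ represents some $s_i\in\Omega_\ell$. There are only constantly many candidates for the factorization and the $s_i$. We write the $s_i$ over $X$ and test the equations $y_is_i^{-1}=1$ with (a). If a candidate passes, output $s_0p_1s_1\cdots p_js_j$. Otherwise $y\notin P$.

\medskip\noindent
{\em Step 2: products.} Given geodesic relative words $u$ and $v$, we compute in $\AC^k$ a geodesic relative word for $uv$ whose width is larger by at most a constant factor. Let $x_i$ be the element represented by the first $i$ letters of $u^{-1}$, and $y_j$ the element represented by the first $j$ letters of $v$. We need a geodesic from $x_{|u|}$ to $y_{|v|}$. Let $Z$ be the $d_X$-ball of radius $\nu$ around $1$. Call $(i,j,z)$ with $z\in Z$ a {\em rung} if $x_iz=y_j$.

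We claim that if $\hat d(x_i,y_j)\le2\nu+1$, then there is a rung $(i',j',z')$ with
\begin{equation}\label{eq-near}
0\le i-i'\le 6\nu+3\quad\text{and}\quad 0\le j-j'\le6\nu+3
\end{equation}
that equals $(0,0,1)$ or satisfies $i'<i$. If $i\le3\nu+2$, then $j\le5\nu+3$ and we take $(0,0,1)$. Otherwise let $i'=i-(3\nu+2)$ and apply (R1) to the triangle with corners $1,x_i,y_j$. The vertex $x_{i'}$ has $\hat d$-distance more than $\nu$ from the side $[x_i,y_j]$. So $d_X(x_{i'},y_{j'})\le\nu$ for some $j'\le j$. The triangle inequality gives $j-j'\le6\nu+3$, which proves the claim.

Form a graph on all triples $(i,j,z)$. Draw an edge from $(i',j',z')$ to $(i,j,z)$ if \eqref{eq-near} holds and the short word
\[
(x_i^{-1}x_{i'})\,z'\,(y_{j'}^{-1}y_j)
\]
equals $z$ in $K$. Edges lead from rungs to rungs. By the claim and induction on $i$, every rung is reachable from $(0,0,1)$. So we can compute all rungs in $\AC^k$.

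A {\em link} from $p$ to $p'$, where both are among the $x_i$ and $y_j$, is a short word for $p^{-1}p'$ of one of two kinds. It is either a factor of $u^{\pm1}$ or $v^{\pm1}$ with at most $2\nu+1$ letters, or the displayed word or its inverse for a rung $(i',j',z')$ satisfying \eqref{eq-near}. By the claim, a link exists whenever $\hat d(p,p')\le2\nu+1$.

Now form a second graph on the pairs $(p,z)$ with $z\in Z$. Join $(p,z)$ to $(p',z')$ if $z^{-1}hz'$ represents an element of $X\cup P$ for some link $h$ from $p$ to $p'$. Label the edge with this element, computed by Step~1. Every path from $(x_{|u|},1)$ to $(y_{|v|},1)$ spells a relative word for $uv$. Conversely, by (R1), each vertex of a geodesic from $x_{|u|}$ to $y_{|v|}$ has the form $pz$, and consecutive vertices give $\hat d(p,p')\le2\nu+1$. So this geodesic is the label of such a path, provided $uv\ne1$. Hence a shortest path, with trivial labels omitted, gives the required word.

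\medskip\noindent
{\em Step 3: recursion.} For an input of length $n$, apply Step~2 along a balanced binary tree. There are $\lceil\log n\rceil$ rounds. All words have at most $n$ letters and width $2^{O(\log n)}$. The circuit therefore has polynomial size and depth $O(\log^{k+1}n)$. \qed
\end{proof}

\section{HNN-extensions with virtually cyclic associated subgroups}

Finite groups count as virtually cyclic. We first treat the group that will play the role of $P$.

\begin{lemma}\label{lem-parab}
Let $E_1,\dots,E_k$ be virtually cyclic. Let $P$ be an HNN-extension of $E_1*\dots*E_k$ in which every associated subgroup has finite index in one of the $E_j$. Then the word problem of $P$ is in $\LogCFL$.
\end{lemma}

\begin{proof}
Let $\Aff(\Q)$ be the group of invertible affine maps of $\Q$, and let $D_\infty$ be the subgroup of maps $x\mapsto\pm x+m$ with $m\in\Z$. We construct a homomorphism $\theta\colon P\to\Aff(\Q)$ that has finite kernel on each $E_j$. On a finite $E_j$, let $\theta$ be trivial. On an infinite $E_j$, take any homomorphism to $D_\infty$ with finite kernel.

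If $A_t$ is finite, put $\theta(t)=1$. Suppose that $A_t$ is infinite. An infinite subgroup of $D_\infty$ has no nontrivial finite normal subgroup. So the maps $\theta|_{A_t}$ and $\theta\circ\varphi_t$ have the same kernel, namely the largest finite normal subgroup of $A_t$. They therefore differ by an isomorphism between two infinite subgroups of $D_\infty$. Such a subgroup is generated by one translation or by two reflections. In both cases the isomorphism is conjugation by an affine map, which we take as $\theta(t)$.

Choose a normal subgroup $\langle z_j\rangle$ of finite index in $E_j$, with $z_j=1$ if $E_j$ is finite. Write the elements of $E_j$ as $z_j^mc$, with $m$ in binary and $c$ from a finite transversal. Products can then be computed in logspace. So can membership in $A_t$ and the map $\varphi_t$, since for infinite $A_t$ some nontrivial power of $z_j$ lies in $A_t$ and is mapped to a power of some $z_l$.

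Let $E=E_1\cup\dots\cup E_k$, with the identities identified. Regard the input $w$ as a word of length $n$ over $E\cup T$, with letters $1$ inserted so that no syllable is empty. Consider the rules that replace two adjacent letters from the same $E_j$ by their product, and $t^{-1}gt$ with $g\in A_t$ by $\varphi_t(g)$. By the normal form theorem for free products and Britton's lemma, $w=1$ in $P$ if and only if these rules rewrite $w$ to the letter $1$.

Every $E$-letter $g$ in such a derivation descends from a factor $w[i:j]$, and $\theta(g)=\theta(w[i:j])$. The right-hand side is computable in logspace, because iterated addition, iterated multiplication and division of integers are \cite{HAB}. For infinite $E_l$ the map $\theta(z_l)$ is a nontrivial translation. So only constantly many $g\in E$ satisfy the equation, and they can be listed in logspace. Thus a triple $(i,j,g)$ has a name of $O(\log n)$ bits, and one application of a rule can be checked in logspace from these names. A derivation tree has $O(n)$ nodes. A logspace machine with a pushdown can guess and check it in polynomial time. \qed
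\end{proof}

\begin{theorem}\label{thm-nc}
Let $G$ be an HNN-extension of a hyperbolic group $H$ with virtually cyclic associated subgroups. Then the word problem of $G$ is in $\AC^2\subseteq\NC^3$.
\end{theorem}

\begin{proof}
Every infinite virtually cyclic subgroup of $H$ has finite index in a unique maximal one. Replacing $t_i$ by $ht_ih'$ with $h,h'\in H$ conjugates its two associated subgroups independently. We may therefore assume that every $A_t$ has finite index in a member $E_{j(t)}$ of a list $E_1,\dots,E_k$ that consists of finite subgroups and of pairwise non-conjugate maximal infinite virtually cyclic subgroups. The infinite members form an almost malnormal family of quasiconvex subgroups, so $H$ is hyperbolic relative to them \cite[Theorem~7.11]{Bow}. Adding finite subgroups to the family preserves relative hyperbolicity.

Let $E_j'$ be a copy of $E_j$ via $e\mapsto e'$. Let $P$ be the HNN-extension of $E_1'*\dots*E_k'$ with stable letters $t_i'$ and the copies of the relations in \eqref{eq-hnn}, where $A_t$ is placed in $E'_{j(t)}$. Then $H*P$ is hyperbolic relative to $\{E_1,\dots,E_k,P\}$.

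We apply the following combination theorem \cite[Corollary~1.4]{OsinHNN}. If a group is hyperbolic relative to $\mathcal P\cup\{E\}$, where $E$ is finitely generated and embeds into a member of $\mathcal P$, then the HNN-extension along this embedding is hyperbolic relative to $\mathcal P$. After $k$ applications we see that
\[
K=\langle H*P,\ s_1,\dots,s_k\mid s_j^{-1}es_j=e'\ (e\in E_j,\ 1\le j\le k)\rangle
\]
is hyperbolic relative to $P$. By Lemma~\ref{lem-parab} and Theorem~\ref{thm-rel}, its word problem is in $\AC^2$.

Finally, eliminate the $E_j'$ from this presentation and replace $t_i'$ by the generator $t_i=s_{j(t_i)}\,t_i'\,s_{j(t_i^{-1})}^{-1}$. This shows that $K$ is the free product of $G$ and the free group on $s_1,\dots,s_k$. In particular, $G$ embeds in $K$. \qed
\end{proof}

\section{HNN-extensions with free associated subgroups}

In this section $H$ is hyperbolic and all associated subgroups are free and quasiconvex. Let $\rho(n)\ge1$ be a non-decreasing upper bound on the ranks of the pointwise stabilizers of segments of $\mathcal T$ of length between $1$ and $n$.

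\begin{theorem}\label{thm-rank}
The word problem of $G$ can be solved in time polynomial in $n\cdot\rho(n)$, where $n$ is the length of the input.
\end{theorem}

The point is that every element arising in Britton reduction has a small SLP. We only need to prove that this SLP exists, since Lemma~\ref{lem-recomp} will find a good substitute.

\begin{lemma}\label{lem-small}
If a word $w$ of length $n\ge 1$ over $\Sigma\cup T$ represents $g\in H$, then some word over $\Sigma$ for $g$ has an SLP of size $O(n\rho(n)^2)$.
\end{lemma}

\begin{proof}
Put $\rho=\rho(n)$. Choose bases of the groups $A_t$ that correspond under the maps $\varphi_t$. Every left coset of $A_t$ then carries a Cayley tree, and $x\mapsto xt$ maps it isomorphically onto the tree of a coset of $A_{t^{-1}}$. Every vertex of $\mathcal T$ carries a copy of the Cayley graph of $H$. In that copy, the reduced paths of these trees are quasigeodesics with uniform constants.

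Root $\mathcal T$ at $o=H$. Let $S_v\le H$ be the pointwise stabilizer of the segment from $o$ to $v$. For $v\ne o$, let $C_v\subseteq v$ be the coset that belongs to the edge from $v$ to its parent. Choose a closest point projection $p_v\colon v\to C_v$ that commutes with the stabilizer of $C_v$. This is possible because that group acts freely.

For each vertex $v$ visited by the prefixes of $w$, we construct a symmetric set $Y_v\subseteq H$ of size $O(\rho)$ and a map $r_v\colon v\to H$ with $r_v(sx)=s\,r_v(x)$ for all $s\in S_v$. Put $\partial_v(x,y)=r_v(x)^{-1}r_v(y)$. This is invariant under $S_v$ and satisfies $\partial_v(x,y)\partial_v(y,z)=\partial_v(x,z)$. Write $Y_v^{m}$ for the set of products of at most $m$ elements of $Y_v$.

We start with $r_o=\mathrm{id}$ and $Y_o=\Sigma$. For $v\ne o$ we maintain:
\begin{enumerate}
\item[$(*)$] $r_v=r_v\circ p_v$. For each edge $(x,y)$ of the tree $C_v$ we have $\partial_v(x,y)\in Y_v$, and this element is trivial outside at most $\rho$ orbits of edges under $S_v$.
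\end{enumerate}
Since $p_v$ is coarsely Lipschitz, we have for every $v$, including the root,
\begin{equation}\label{eq-lip}
\partial_v(x,y)\in Y_v^{O(1)}\quad\text{if $x$ and $y$ have bounded distance in $v$.}
\end{equation}

Let $v'$ be a child of $v$, with coset $C=\{x\in v\mid xt\in v'\}$, so that $C_{v'}=Ct$. The group $S=S_{v'}$ is the stabilizer of $C$ in $S_v$, and it acts freely on the tree $C$. Lift a spanning tree of $S\backslash C$ to a subtree $D$ of $C$. Then $D$ contains exactly one vertex from each $S$-orbit. The edges outside the translates of $D$ form $\mathrm{rank}(S)\le\rho$ orbits. Fix $d_0\in D$. We claim that
\begin{equation}\label{eq-claim}
\partial_v(d_0,d)\in Y_v^{O(\rho)}\quad\text{for all }d\in D.
\end{equation}

If $v=o$, then $S$ is transitive on $C$ and there is nothing to prove. Otherwise let $d_0,\dots,d_m=d$ be the reduced path in $D$. An element of $S_v$ that maps one point of $C$ into $C$ lies in $S$. So the $d_i$ lie in pairwise distinct $S_v$-orbits. If no $d_i$ is within distance $R$ of $C_v$, then (Q1) and $(*)$ give $\partial_v(d_0,d)\in Y_v^{O(1)}$.

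Otherwise let $d_i$ and $d_j$ be the first and the last point within distance $R$ of $C_v$. By (Q1), $(*)$ and \eqref{eq-lip}, both $\partial_v(d_0,d_i)$ and $\partial_v(d_j,d_m)$ lie in $Y_v^{O(1)}$. For $i\le l<j$, join $p_v(d_l)$ to $p_v(d_{l+1})$ in the tree $C_v$. This path has bounded length, and by (Q2) its edges have bounded distance from $d_l$. A given $S_v$-orbit of edges is within this distance of only $O(1)$ orbits of points of $v$. Hence all these paths together traverse each orbit of edges $O(1)$ times. By $(*)$ we get $\partial_v(d_i,d_j)\in Y_v^{O(\rho)}$, which proves \eqref{eq-claim}.

Now define $r_{v'}(sdt)=s\,r_v(d_0)$ for $s\in S$ and $d\in D$, and extend $r_{v'}$ to $v'$ by $p_{v'}$. Let $Y_{v'}$ consist of the elements $\partial_{v'}(xt,yt)$ for the oriented edges $(x,y)$ of $C$. They are trivial on translates of $D$. So $|Y_{v'}|\le2\rho+1$ and $(*)$ holds for $v'$. For $x=sd\in C$, \eqref{eq-claim} gives
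\begin{equation}\label{eq-cross}
r_v(x)^{-1}r_{v'}(xt)=\partial_v(d,d_0)\in Y_v^{O(\rho)}.
\end{equation}
Together with \eqref{eq-lip}, this implies $Y_{v'}\subseteq Y_v^{O(\rho)}$.

At most $n+1$ vertices are visited. So words for all elements of all sets $Y_v$ can be produced by rules of total size $O(n\rho^2)$. Let $1=x_0,x_1,\dots,x_n=g$ be the values of the prefixes of $w$, and put $r(x)=r_{xH}(x)$. Then
\[
g=r(x_0)^{-1}r(x_n)=\prod_{i=1}^n r(x_{i-1})^{-1}r(x_i).
\]
By \eqref{eq-lip} and \eqref{eq-cross}, each factor lies in $Y_v^{O(\rho)}$ for a visited vertex $v$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm-rank}]
We run Britton reduction and store each syllable as an SLP for its shortlex normal form. Pins are found and rewritten with the transducers from Lemma~\ref{lem-trans}. After each step we normalize the new syllable by Theorem~\ref{thm-hls} and then apply Lemma~\ref{lem-recomp}.

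Every syllable is equal in $G$ to a factor of the input. By Lemma~\ref{lem-small} and Theorem~\ref{thm-hls}, its normal form has an SLP of size polynomial in $n\rho(n)$. So all stored SLPs are bounded by one fixed polynomial in $n\rho(n)$. There are at most $n/2$ steps. We accept if the final word is empty. \qed
\end{proof}

\begin{corollary}\label{coro-two}
If $H$ is free and all associated subgroups have rank at most two, then the word problem of $G$ is in $\Ptime$.
\end{corollary}

\begin{proof}
In a free group, two subgroups of rank at most two intersect in a subgroup of rank at most two \cite{Burns}. When a segment is extended by an edge, its stabilizer is intersected with the stabilizer of that edge inside a free vertex group. By induction we can take $\rho(n)=2$. \qed
\end{proof}

Theorem~\ref{thm-rank} also contains the results of \cite{ShUs}. In that setting a subgroup of finite index in $H$ fixes all of $\mathcal T$, so $\rho$ is bounded.

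\section{HNN-extensions with quasiconvex associated subgroups}

\begin{theorem}\label{thm-upper}
Let $G$ be an HNN-extension of a hyperbolic group with quasiconvex associated subgroups. Then the word problem of $G$ is in $\PSPACE$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm-rel} with $P=1$, geodesics in the base group can be computed in polylogarithmic space. By Lemma~\ref{lem-trans}, the leftmost Britton step can therefore be computed in polylogarithmic space, and it increases the length by at most a constant factor. On an input of length $n$ we perform at most $n/2$ steps, followed by one test in the base group. All words have length $2^{O(n)}$. We do not store them, but recompute their letters on demand. Each of the $O(n)$ stages then needs space polynomial in $n$. \qed
\end{proof}

\begin{theorem}\label{thm-hard}
Each of the following classes contains a group whose word problem is $\PSPACE$-complete under logspace reductions:
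\begin{enumerate}[(i)]
\item HNN-extensions of the free group $F_2$ with two stable letters, whose associated subgroups have rank three and rank two, respectively;
\item HNN-extensions of $F_2$ with one stable letter and associated subgroups of rank five;
\item HNN-extensions of $F_2$ with one stable letter, where $A=B$ has finite index and $\varphi^2=\mathrm{id}$;
\item HNN-extensions of torsion-free hyperbolic groups with one stable letter and free quasiconvex associated subgroups of rank two.
\end{enumerate}
\end{theorem}

Membership in $\PSPACE$ follows from Theorem~\ref{thm-upper}. The rest of this section proves hardness.

\subsection{A vector machine}

Let $\Delta=\{0,1\}^4=\{\delta_0,\dots,\delta_{15}\}$. We view a word over $\Delta$ as four bit vectors $\rV,\rC,\rM,\rB$, called registers, with positions $0,1,2,\dots$. There are finitely many {\em instructions}:
\begin{itemize}
\item the substitution $\delta\mapsto\delta\delta$, and the substitutions given by the maps $\Delta\to\Delta$;
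\item for distinct registers $\mathsf R$ and $\mathsf R'$, the instruction $\psum(\mathsf R,\mathsf R')$, which sets $\mathsf R'[j]:=\sum_{i<j}\mathsf R[i]\bmod2$ for all $j$. It is {\em legal} only if $\mathsf R$ contains an even number of ones.
\end{itemize}
Recall that the truth of closed formulas $\Phi=Q_{m-1}x_{m-1}\cdots Q_0x_0\,\psi$, with Boolean quantifiers $Q_i$ and $\psi$ in conjunctive normal form, is $\PSPACE$-complete.

\begin{lemma}\label{lem-vector}
From $\Phi$ one can compute in logspace a sequence of instructions that is legal when started on the word $\delta_0$. At its end, $\rV$ contains exactly one $1$ if $\Phi$ is true, and no $1$ otherwise.
\end{lemma}

\begin{proof}
Double the word $2m$ times. A position $j$ then has binary digits $j_0,\dots,j_{2m-1}$, least significant first.

Any digit can be loaded into $\rB$ using only $\rM$ and $\rB$. Start with $\rM:=1$. Suppose that $\rM$ marks the positions with $j_0=\dots=j_{l-1}=1$, where $l<2m$. Their number is even, and $\lfloor j/2^l\rfloor$ of them precede $j$. So $\psum(\rM,\rB)$ is legal and gives $\rB[j]=j_l$. The assignment $\rM:=\rM\wedge\rB$ then passes from $l$ to $l+1$.

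Using $\rC$ for the current clause, compute $\rV[j]=\psi(j_0,j_2,\dots,j_{2m-2})$. Call $j$ {\em $i$-active} if its $i$ lowest digits in base four all equal $1$. We maintain the following invariant for $i=0,\dots,m$. If $j$ is $i$-active, then $\rV[j]$ is the value of $Q_{i-1}x_{i-1}\cdots Q_0x_0\,\psi$ under $x_l=j_{2l}$ for $l\ge i$. Otherwise $\rV[j]=0$.

For $i<m$, each aligned block of $4^{i+1}$ positions has four $i$-active positions. Their values have the form $c_0,c_1,c_0,c_1$, where $c_e$ belongs to $x_i=e$. So every block has even sum and $\psum(\rV,\rC)$ is legal. Afterwards the second of the four positions, which is the $(i+1)$-active one, has $\rC=c_0$ and $\rV=c_1$. Set $\rV:=\rV\wedge\rC$ or $\rV:=\rV\vee\rC$ according to $Q_i$. Then load the digits $j_0,\dots,j_{2i+1}$ one at a time to clear $\rV$ at all positions that are not $(i+1)$-active. This restores the invariant. Exactly one position is $m$-active. \qed
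\end{proof}

\subsection{A self-similar action}

Let $F$ be free on $a,b$, with commutator subgroup $F'$. Let
\[
A=\langle a^2,\ b,\ aba^{-1}\rangle
\]
be the subgroup of elements with even exponent sum in $a$. It has index two and rank three.

Every $W\in F$ defines a right action of $F$ on $\{0,1\}^*$, with {\em sections} $x|_u\in F$, as follows. The generator $a$ swaps the letters $0$ and $1$, the generator $b$ fixes them, and
\[
a|_0=1,\qquad a|_1=b,\qquad b|_0=a,\qquad b|_1=W.
\]
These data are extended by the rules
\[
(xy)|_u=x|_u\cdot y|_{u^x},\qquad (uu')^x=u^x\,u'^{\,x|_u},\qquad x|_{uu'}=(x|_u)|_{u'}.
\]
For $W=1$ this is the action of the Basilica group \cite{GrZu}. The stabilizer of $0$, and that of $1$, is $A$. Let $N\le A$ be the kernel of the action, and write $x\equiv y$ if $xN=yN$. Sections of elements of $N$ lie in $N$, so $x\equiv y$ implies $x|_u\equiv y|_u$.

Let $\Lambda_0$ be the endomorphism $a\mapsto b$, $b\mapsto a^2$ of $F$. Put $\Lambda_1(x)=a^{-1}\Lambda_0(x)a$ and $\Lambda_{iu}=\Lambda_i\circ\Lambda_u$, with $\Lambda_\varepsilon=\mathrm{id}$. These maps preserve $F'$ and do not depend on $W$. Let $x(W,b)$ be the image of $x$ under $a\mapsto W$, $b\mapsto b$. Then $\Lambda_i(x)\in A$, and
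\begin{equation}\label{eq-lambda}
\Lambda_i(x)|_i=x,\qquad \Lambda_0(x)|_1=x(W,b),\qquad \Lambda_1(x)|_0=b^{-1}x(W,b)\,b.
\end{equation}
In particular, $\Lambda_u(x)$ fixes $u$ and has section $x$ there, for every $x\in F$.

\begin{lemma}\label{lem-branch}
Let $W=\Lambda_{10}(\pi)$ with $\pi\in F'$, and let $x\in F'$. Then $\Lambda_u(x)$ fixes every word $u'\ne u$ of length $|u|$, and $\Lambda_u(x)|_{u'}\equiv1$.
\end{lemma}

\begin{proof}
Let $N_n$ be the kernel of the action on $\{0,1\}^n$. We show by induction that $W$ and $b$ commute modulo $N_n$. This is clear for $n=0$.

Suppose it holds for $n$. Then $x(W,b)\in N_n$ for all $x\in F'$. Apply \eqref{eq-lambda} to $x=\Lambda_0(\pi)$ and to $x=\pi$. We see that $W$ fixes $0$, $10$ and $11$, and that $W|_0$ and $W|_{11}$ lie in $N_n$. So on $\{0,1\}^{n+1}$ the element $W$ moves only words that begin with $10$. The element $b$ fixes all these words, because $b|_{10}=W|_0\in N_n$. Hence $W$ and $b$ commute modulo $N_{n+1}$.

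It follows that $x(W,b)\in N$ for all $x\in F'$. The lemma now follows from \eqref{eq-lambda} by induction on $|u|$. \qed
\end{proof}

So we are free to choose $\pi$, and $\pi$ can hold the whole instruction table of the machine.

\begin{lemma}\label{lem-sim}
There are $\pi\in F'$ and $y_0\in F$ with the following property for $W=\Lambda_{10}(\pi)$. From $\Phi$ one can compute in logspace a word $v\in\{0,1\}^*$ that is fixed by $y_0$, such that $y_0|_v\in A$ if and only if $\Phi$ is false.
\end{lemma}

\begin{proof}
Write $x\colon u\xrightarrow{\,z\,}u'$ if $u^x=u'$ and $x|_u\equiv z$. We first define some elements that do not depend on $\pi$ and describe how they act for arbitrary $\pi\in F'$. By Lemma~\ref{lem-branch}, we have $W\colon10\xrightarrow{\pi}10$, and $W$ fixes $0$ and $11$ with sections $\equiv1$.

\medskip\noindent
{\em Addresses.} Number the instructions $0,\dots,r-1$, and fix $k$ with $2^k\ge16r$. For $0\le l<2^k$ with binary digits $l_0,\dots,l_{k-1}$, put $\bar l=l_00\,l_10\cdots l_{k-1}0$. We have $a\colon00\xrightarrow{1}10$ and $a\colon10\xrightarrow{a}00$. So $a$ acts as a binary counter:
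\begin{equation}\label{eq-count}
a^i\colon\ \bar l\xrightarrow{\,1\,}\overline{l+i}\qquad(i\ge0,\ l+i<2^k).
\end{equation}

\medskip\noindent
{\em Letters.} Let $g=a^{-1}ba$ and $y=bgb^{-1}g^{-1}\in F'$. Since $g|_1=a$, the element $y$ fixes $1$ with section $WaW^{-1}a^{-1}$. The four factors of this section act by
\[
10\xrightarrow{\pi}10\xrightarrow{a}00\xrightarrow{1}00\xrightarrow{a^{-1}}10 .
\]
Hence $y\colon110\xrightarrow{\pi}110$. For $0\le i<16$ put
\[
y_i=\Lambda_{110}(a^i)\;y\;\Lambda_{110}(a^i)^{-1}\in F'.
\]
Then $y_i$ fixes $110$ with section $\equiv a^i\pi a^{-i}$. Encode words over $\Delta$ by the homomorphism with $\enc{\delta_i}=y_i$.

\medskip\noindent
{\em A switch.} Since $b|_{10}\equiv1$, the element $a$ swaps $010$ and $110$ with sections $\equiv1$. The element $W$ fixes both words with sections $\equiv1$. Now $\alpha=bab^{-1}a^{-1}\in F'$ fixes $0$ with section $aW^{-1}$. So $\alpha$ swaps $u_0=0010$ and $u_1=0110$ with sections $\equiv1$.

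\medskip\noindent
{\em The table.} For an instruction $\iota$ and $0\le i<16$ we define $q_{16\iota+i}\in F'$. If $\iota$ is a substitution $h$, put $q_{16\iota+i}=\enc{h(\delta_i)}$. If $\iota$ is $\psum(\mathsf R,\mathsf R')$, let $e$ be the $\mathsf R$-bit of $\delta_i$, and let $\delta_i^{(c)}$ be $\delta_i$ with its $\mathsf R'$-bit set to $c$. Put
\[
q_{16\iota+i}=\Lambda_{u_0}\big(\enc{\delta_i^{(0)}}\big)\,\Lambda_{u_1}\big(\enc{\delta_i^{(1)}}\big)\,\alpha^{e}.
\]
By Lemma~\ref{lem-branch}, for $c\in\{0,1\}$ we then have
\begin{equation}\label{eq-switch}
q_{16\iota+i}\colon\ u_c\xrightarrow{\ \enc{\delta_i^{(c)}}\ }u_{(c+e)\bmod2}.
\end{equation}
None of the $q_l$ depends on $\pi$. So we may now define
\[
\pi=\prod_{l<16r}\Lambda_{\bar l}\,(q_l)\in F'.
\]

By Lemma~\ref{lem-branch}, $\pi$ fixes $\bar l$ with section $\equiv q_l$. By \eqref{eq-count}, $y_i$ therefore fixes the word $c_\iota=110\,\overline{16\iota}$ with section $\equiv q_{16\iota+i}$. Put $v_\iota=c_\iota$ if $\iota$ is a substitution, and $v_\iota=c_\iota u_0$ otherwise. Suppose that $\iota$ is legal on $U\in\Delta^*$ and transforms it into $U'$. Then
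\[
\enc{U}\colon\ v_\iota\xrightarrow{\ \enc{U'}\ }v_\iota .
\]
For a substitution this is immediate. For a sum it follows from \eqref{eq-switch}: the index $c$ is the running sum, and it returns to $0$ because the instruction is legal.

Let $\iota_1,\dots,\iota_n$ be the sequence from Lemma~\ref{lem-vector}, and let $U$ be its final word. Let $\iota=\psum(\rV,\rC)$, which need not be legal on $U$. Put
\[
v=v_{\iota_1}\cdots v_{\iota_n}\,c_\iota\,0 .
\]
The element $y_0=\enc{\delta_0}$ fixes $v_{\iota_1}\cdots v_{\iota_n}$ with section $\equiv\enc U$. By \eqref{eq-switch}, the section of $\enc U$ at $c_\iota$ maps $0010$ to $0010$ if $\Phi$ is false, and to $0110$ if $\Phi$ is true. In both cases $y_0$ fixes $v$. The section $y_0|_v$ fixes $0$, and so lies in $A$, exactly when $\Phi$ is false. \qed
\end{proof}

\subsection{From the action to HNN-extensions}

Fix $W$ and $y_0$ from Lemma~\ref{lem-sim}. The map $x\mapsto x|_0$ is a homomorphism $A\to F$, but it is not injective. We repair this without changing it modulo $N$.

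\begin{lemma}\label{lem-inj}
There is an injective homomorphism $\varphi\colon A\to F$ with $\varphi(x)\equiv x|_0$ for all $x\in A$.
\end{lemma}

\begin{proof}
Let $c=aba^{-1}b^{-1}$. By Lemma~\ref{lem-branch}, $\Lambda_0(c)$ and its conjugate $\Lambda_1(c)$ commute modulo $N$. They do not commute in $F$, so $N\ne1$. Being normal, $N$ is then a non-abelian free group. Choose pairwise non-commuting $z_1,z_2,z_3\in N$.

Let $g_1,g_2,g_3$ be the sections at $0$ of the three basis elements of $A$, and put $h_i=z_i^ng_iz_i^n\equiv g_i$. No nontrivial element of $F$ is conjugate to its inverse, so the ends $g_iz_i^{+\infty}$ and $z_i^{-\infty}$ of $F$ are different. Hence the cancellation in $z_i^ng_iz_i^n$ is bounded independently of $n$. As $n$ grows, the reduced words $h_i^{\pm1}$ therefore converge to the six distinct ends $z_i^{\pm\infty}$. Their lengths tend to infinity, while the cancellation between two of them that are not mutually inverse stays bounded. For large $n$, the $h_i$ thus freely generate a subgroup of rank three. Let $\varphi$ map the basis of $A$ to $h_1,h_2,h_3$. \qed
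\end{proof}

\begin{lemma}\label{lem-crit}
Let $G\ge F$ be a finitely generated group with elements $t$ and $s$. Suppose that $t^{-1}xt=\varphi(x)$ and $s^{-1}xs=x$ for all $x\in A$, and that $s^{-1}as\ne a$. Then the word problem of $G$ is $\PSPACE$-hard.
\end{lemma}

\begin{proof}
For $x\in A$ and $i\in\{0,1\}$ we have
\[
(a^{-i}t)^{-1}\,x\,(a^{-i}t)=\varphi(a^ixa^{-i})\equiv(a^ixa^{-i})|_0=x|_i .
\]
Given $\Phi$, compute $v=i_1\cdots i_n$ by Lemma~\ref{lem-sim}, and put $t_v=a^{-i_1}t\cdots a^{-i_n}t$. Since $y_0$ fixes $v$, induction along $v$ shows that $z=t_v^{-1}y_0t_v$ lies in $F$ and that $z\equiv y_0|_v$. As $A$ has index two, it is exactly the centralizer of $s$ in $F$. So $s^{-1}zsz^{-1}=1$ in $G$ if and only if $\Phi$ is false. This word is computable in logspace, and $\PSPACE$ is closed under complement. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm-hard}]
In (i)--(iii) we verify the hypotheses of Lemma~\ref{lem-crit}. In (ii) and (iii) we use the base group $F_3=F*\langle d\rangle$. Embedding it into $F_2$ as a subgroup of index two affects none of the arguments.

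\medskip\noindent
(i) Take
\[
G=\langle F,t,s_0\mid t^{-1}xt=\varphi(x)\ (x\in A),\ \ s_0^{-1}xs_0=x\ (x\in F)\rangle
\]
and $s=ts_0t^{-1}$. Then $s$ centralizes $A$. The word $s^{-1}as$ has no pin, because $a\notin A$.

\medskip\noindent
(ii) Let $M=A*dFd^{-1}\le F_3$, which has rank five. Let $\psi\colon M\to\varphi(A)*dFd^{-1}$ be $\varphi$ on the first factor and the identity on the second. Take
\[
G_5=\langle F_3,t\mid t^{-1}xt=\psi(x)\ (x\in M)\rangle .
\]
The element $d^{-1}td$ centralizes $F$, so $s=t\,d^{-1}td\,t^{-1}$ centralizes $A$. The word $s^{-1}as$ has no pin, because $a\notin M$ and $d\notin\psi(M)$.

\medskip\noindent
(iii) Let $M_0=A*d\varphi(A)d^{-1}*d^2Ad^{-2}\le F_3$. By M.~Hall's theorem \cite{Hall}, $M_0$ is a free factor of a subgroup $M$ of finite index in $F_3$ with $d^2ad^{-2}\notin M$. Define an involution $\psi$ of $M$ as follows. It swaps $x$ and $d\varphi(x)d^{-1}$ for $x\in A$, and it fixes $d^2Ad^{-2}$ and a free complement of $M_0$ pointwise. In the group
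\[
\langle F_3,\tau\mid\tau^{-1}x\tau=\psi(x)\ (x\in M)\rangle
\]
take $t=\tau d$ and $s=d^{-2}\tau d^2$. These act on $A$ as required, and $s^{-1}as$ has no pin.

\medskip\noindent
(iv) Take $M$, $\psi$ and $G_5$ from (ii). Let $V$ be free of rank two, and let $C\le V$ be malnormal of rank five. Such subgroups exist, and are in fact generic \cite{Jit}. Fix an isomorphism $\gamma\colon M\to C$ and a copy $V'$ of $V$ via $x\mapsto x'$. Define
\[
H=\langle V*F_3*V'\mid x=\gamma(x),\ \psi(x)=\gamma(x)'\ (x\in M)\rangle .
\]
This is a tree product of free groups over finitely generated subgroups, so it is torsion-free. In its Bass--Serre tree, every segment of length three has an interior vertex of type $V$ or $V'$. By malnormality the segment has trivial stabilizer, so the splitting is acylindrical.

The fundamental group of a finite acylindrical graph of hyperbolic groups with quasiconvex edge groups is hyperbolic \cite{BeFe}, and its vertex groups are quasiconvex \cite{Kap}. Hence $H$ is hyperbolic, and $V$ and $V'$ are quasiconvex in $H$. Let
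\[
G=\langle H,t\mid t^{-1}xt=x'\ (x\in V)\rangle .
\]
Eliminating $V'$ gives $G\cong V*_{C=M}G_5$. So $G$ contains $G_5$, whose word problem is $\PSPACE$-hard. \qed
\end{proof}

\section{Generalization to graphs of groups}

The fundamental group of a finite graph of groups embeds into an HNN-extension of the free product of its vertex groups \cite{Serre}. This extension has one stable letter for each pair of opposite edges, and its associated subgroups are the images of the edge groups. A finite free product of hyperbolic groups is hyperbolic, and its factors are quasiconvex. A free product of free groups is free. Conversely, the groups in Theorem~\ref{thm-hard} are fundamental groups of graphs of groups with one vertex. We obtain:

\begin{corollary}
Let $G$ be the fundamental group of a finite graph of hyperbolic groups with quasiconvex edge groups.
\begin{enumerate}[(i)]
\item The word problem of $G$ is in $\PSPACE$.
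\item It is in $\AC^2$ if all edge groups are virtually cyclic.
\item It is in $\Ptime$ if all vertex groups are free and all edge groups have rank at most two.
\end{enumerate}
It can be $\PSPACE$-complete if the edge groups are free of rank two. It can also be $\PSPACE$-complete if the vertex groups are free and the edge groups have rank at most three.
\end{corollary}

\section{Future work}

For a free base group and a single stable letter, associated subgroups of rank three and four remain open. The second stable letter in Theorem~\ref{thm-hard}(i) is only used to turn membership in $A$ into an equation.

We do not know whether the bound $\AC^2$ in Theorem~\ref{thm-nc} can be lowered to $\LogCFL$, which is the bound for the base group, or whether $\Ptime$ can be replaced by $\NC$ in Corollary~\ref{coro-two}. Our results also leave open Lohrey's question about the compressed word problem for cyclic associated subgroups.

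\end{document}
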